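\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\F}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Bubbling into Wulff shapes by counting centers]
{Bubbling into Wulff shapes:\\ a short proof by counting centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delgadino, Maggi, Mihaila and Neumayer
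that sets with $L^2$-almost constant anisotropic mean curvature accumulate only at
disjoint unions of Wulff shapes. The proof consists of the Montiel--Ros Jacobian
bound and a count of the centers of inscribed Wulff shapes. It covers every
dimension and every convex limit integrand, and it needs no relation between the
curvature deficit and the ellipticity constants. It also gives a quantitative
estimate whose constant depends only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A boundary with nearly constant mean curvature need not be close to one sphere,
since it may consist of several nearly spherical pieces joined by small necks.
Compactness theorems assert that nothing else can happen. Delgadino, Maggi, Mihaila
and Neumayer proved such a theorem for anisotropic surface energies, both for a
fixed elliptic integrand \cite[Theorem 1.1]{DMMN} and for elliptic integrands that
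degenerate to an arbitrary convex one, for instance to a crystalline one
\cite[Theorem 1.4]{DMMN}.

The purpose of this paper is to give an elementary proof of these results, both of
which are contained in Theorem \ref{thm main} below. We look at the centers of the
Wulff shapes of radius almost one that fit inside the set. In the limit, one volume
estimate bounds the number of these centers, and a second one shows that the Wulff
shapes around them cover the set. The two estimates leave no room for overlaps, and
the theorem follows. The only tools are the area formula, the arithmetic--geometric
mean inequality, and compactness in the Hausdorff distance.

\subsection{Earlier results in the Euclidean case}
The Heintze--Karcher inequality \cite{HK}, which implies Alexandrov's theorem, has
two well-known proofs, and each has been used to study bubbling. The proof of Ros
\cite{Ros} works with the torsion potential. This potential is the basis of the
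theorem of Ciraolo and Maggi \cite{CM} on uniformly almost constant mean curvature,
and of the estimates of Poggesi \cite{P} in terms of a one-sided $L^1$-deficit.

The proof of Montiel and Ros \cite{MR} sweeps out the set by normal segments.
Delgadino and Maggi \cite{DM} extended it to sets of finite perimeter. Julin and
Niinikoski \cite{JN} made it quantitative, and proved that a boundary in $\R^{n+1}$
whose mean curvature is $L^n$-close to a constant is Hausdorff close to a union of
spheres. Our argument belongs to this second family.

\subsection{The anisotropic setting and the compactness theorem}
Let $n\ge1$. A \emph{convex integrand} is a function $F:\Sn\to(0,\infty)$ whose
positively one-homogeneous extension to $\R^{n+1}$ is convex. It need not be even.
Its surface energy and its Wulff shape are
\[
\F(\Om)=\int_{\pa\Om}F(\nu_\Om)\,d\Hn\,,\qquad
K_F=\big\{x\in\R^{n+1}:x\cdot\nu<F(\nu)\ \text{for all }\nu\in\Sn\big\}\,,
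\]
where $\nu_\Om$ is the outer unit normal. We call $F$ a \emph{smooth elliptic
integrand} if it is smooth on $\Sn$ and $\nabla^2F(\nu)$ is positive definite on
$\nu^\perp$ for each $\nu\in\Sn$. For such an $F$, and for a non-empty bounded open
set $\Om$ with smooth boundary, the anisotropic mean curvature and its reference
value are
\[
H^F_\Om=\tr\big(\nabla^2F(\nu_\Om)\,\nabla\nu_\Om\big)\,,\qquad
H^{F,0}_\Om=\frac{n\,\F(\Om)}{(n+1)|\Om|}\,.
\]
Both equal $n$ when $\Om=K_F$. The deficit used in \cite{DMMN} is
\[
\de_F(\Om)=\bigg(\frac1{\F(\Om)}\int_{\pa\Om}
\Big|\frac{H^F_\Om}{H^{F,0}_\Om}-1\Big|^2F(\nu_\Om)\,d\Hn\bigg)^{1/2}.
\]

\begin{theorem}\label{thm main}
Let $\{F_h\}_{h\in\N}$ be smooth elliptic integrands converging pointwise to a
convex integrand $F$. Let $\{\Om_h\}_{h\in\N}$ be bounded open sets with smooth
boundary and with $H^{F_h,0}_{\Om_h}=n$. Suppose that, for some $\kappa>0$,
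$L\in\N$ and $\sigma\in(0,1)$,
\[
H^{F_h}_{\Om_h}\ge\kappa\,n\ \text{ on }\pa\Om_h\,,\qquad
\sup_{h}\diam(\Om_h)<\infty\,,\qquad
\F_h(\Om_h)\le(L+\sigma)\,\F_h(K_{F_h})\,,
\]
and that $\de_{F_h}(\Om_h)\to0$. Then there is a union $\Om$ of $J$ pairwise
disjoint translates of $K_F$, with $1\le J\le L$, such that, after translating the
sets $\Om_h$ and passing to a subsequence,
\begin{equation}\label{conclusion}
|\Om_h\Delta\Om|\to0\,,\qquad \F_h(\Om_h)\to J\,\F(K_F)\,.
\end{equation}
\end{theorem}

\begin{remark}
The case $F_h\equiv F$ is \cite[Theorem 1.1]{DMMN}. The general case is
\cite[Theorem 1.4]{DMMN} with one hypothesis deleted. That theorem also requires
$\max\{\lambda_h^{-2},\Lambda_h/\lambda_h\}\,\eta_h\to0$, where
$\lambda_h\le\Lambda_h$ are ellipticity constants of $F_h$ and $\eta_h$ is the
Heintze--Karcher deficit of $\Om_h$. The bounds $0<m\le F_h\le M$ assumed there
guarantee that the limit $F$ is a convex integrand.
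\end{remark}

\begin{remark}
In \cite{DMMN} the limit energy is written $\F(\Om)$, and it is evaluated as
$J\,\F(K_F)$ at the end of the proof. If $K_F$ is strictly convex, the closures of
two disjoint translates share at most one point, so this is also the energy of the
reduced boundary of $\Om$. For crystals, $\F(\Om)$ has to be read as the sum of the
energies of the components of $\Om$. Indeed, if $K_F=(-1,1)^{n+1}$ and
$\overline{K_{F_h}}\subset K_F$, then the sets $K_{F_h}\cup(2e_1+K_{F_h})$ have zero
deficits, and they converge to two cubes whose common face is not part of the
reduced boundary.
\end{remark}

Here is an outline of the proof. Let $V$ be the limit of $|\Om_h|$, and let $X$ be
the limit of the sets of centers described in the overview. We show that
\[
|X+aK_F|\le a^{n+1}\,V\quad\text{for }0<a<1\,,\qquad\qquad
|\Om_h\setminus(X+K_F)|\to0\,.
\]
For small $a$ the first property gives $\#X\,|K_F|\le V$. The second one then gives
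\[
V\le|X+K_F|\le\#X\,|K_F|\le V\,.
\]
So equality holds throughout, and the translates $x+K_F$, $x\in X$, are disjoint.

Let us compare this with the known proofs. The one in \cite{DMMN} needs the
regularity of an anisotropic torsion potential, a Reilly identity, a gradient bound
obtained by viscosity methods, Young measures, and a family of Pohozaev identities.
None of these appears here.

The closest works are \cite{JN} and the recent paper of Santilli \cite{S}. The key
step of \cite{JN}, Proposition 3.3 there, gives two-sided estimates for the volumes
of the inner parallel sets and of their enlargements. It requires control of each
loss in the Montiel--Ros argument, including the multiplicity of the normal map, and
it is followed by a geometric analysis of the clusters into which an inner parallel
set splits. Santilli extends these estimates to anisotropic energies and to a class
of sets of finite perimeter, using the curvature theory of \cite{DKS,HS}. He thereby
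removes the condition on $\lambda_h$ and $\Lambda_h$, as well as mean convexity, for
even integrands and under $L^n$-convergence of the curvatures. His theorem does not
contain Theorem \ref{thm main} when $n\ge3$ or when the integrands are not even. On
the other hand, we treat neither non-smooth sets nor Hausdorff convergence of the
boundaries.

The Jacobian bound in Lemma \ref{lemma MR} is due to Montiel and Ros \cite{MR}, and
to He, Li, Ma and Ge \cite{HLMG} in the anisotropic case. The idea of using it to
measure the inner parallel sets, and the part of the boundary that is not touched by
large interior balls, comes from \cite{JN}; Proposition \ref{prop bounds} is a
one-sided counterpart of their estimates. The simplification offered here is the
count above, which needs only upper bounds for the volumes of images under the
normal map. Thus we never have to study the injectivity of this map, the cut locus,
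umbilicality, or the shape of individual clusters.

\subsection{An estimate that is uniform in the integrand}
The curvature enters the proof only through the one-sided deficit
\[
\e_F(\Om)=\frac1{\F(\Om)}\int_{\pa\Om}
\Big(\frac{H^{F,0}_\Om}{H^F_\Om}-1\Big)_+F(\nu_\Om)\,d\Hn\,,
\]
which is defined when $H^F_\Om>0$. Since $(1/q-1)_+\le|q-1|/\kappa$ for
$q\ge\kappa$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eps delta}
\e_F(\Om)\le\frac{\de_F(\Om)}{\kappa}\qquad
\text{if }H^F_\Om\ge\kappa\,H^{F,0}_\Om\text{ on }\pa\Om\,.
\end{equation}
Counting centers at a fixed small scale, instead of in the limit, gives the
following estimate. It is not used in the proof of Theorem \ref{thm main}.

\begin{theorem}\label{thm quant}
Let $F$ be a smooth elliptic integrand, and let $\Om$ be a bounded open set with
smooth boundary such that $H^{F,0}_\Om=n$ and $H^F_\Om>0$. If $\rho\in(0,1/2)$ and
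$\e_F(\Om)\le\rho^{2n+3}$, then there are finitely many points $x_1,\dots,x_J$ such
that
\[
\int_{\R^{n+1}}\Big|1_\Om-\sum_{j=1}^J1_{x_j+K_F}\Big|\le C(n)\,\rho\,|\Om|\,.
\]
\end{theorem}

The left-hand side controls the overlaps of the Wulff shapes as well as the distance
of their union from $\Om$. The constant does not depend on $F$, on the diameter of
$\Om$, or on the number of bubbles. We do not claim that the exponent is sharp. For
sharp estimates of proximity to a single Wulff shape, with constants depending on
the ellipticity of $F$ and on the regularity of $\pa\Om$, see \cite{GP}.

\section{Basic facts on Wulff shapes}\label{section basic}
We use the following standard facts of convex geometry; see
\cite[Sections 1.7, 1.8 and 2.5]{Sch}. If $F$ is a convex integrand, then $K=K_F$ is
a bounded open convex set containing the origin, and $F$ is its support function.
Hence $aK+bK=(a+b)K$ for $a,b>0$, and $\F(K)=(n+1)|K|$ by the divergence theorem.

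If $F$ is smooth and elliptic, then $\pa K$ is smooth, and $\nabla F:\Sn\to\pa K$ is
the inverse of its Gauss map. So the point of $x+t\,\pa K$ with outer normal $\nu$
is $x+t\,\nabla F(\nu)$, and the second fundamental form at that point is the
inverse of the restriction of $t\,\nabla^2F(\nu)$ to $\nu^\perp$. By homogeneity,
$\nabla F(\nu)\cdot\nu=F(\nu)$.

Every sequence of non-empty compact subsets of a fixed ball has a subsequence that
converges in the Hausdorff distance to a non-empty compact set. If convex integrands
$F_h$ converge pointwise to $F$, then they converge uniformly on $\Sn$. In
particular $|K_{F_h}|\to|K|$. If also $X_h\to X$ in the Hausdorff distance, and
$0<a<b$, then for all large $h$
\begin{equation}\label{inclusions}
X+aK\subset X_h+bK_{F_h}\,,\qquad X_h+aK_{F_h}\subset X+bK\,.
\end{equation}
To see this, fix $c\in(a,b)$. For large $h$ we have $X\subset X_h+(c-a)K$ and
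$cK\subset bK_{F_h}$, and likewise $X_h\subset X+(b-c)K$ and $aK_{F_h}\subset cK$.

\section{Proof of the main theorem}
In Section \ref{section normal map} we put the Montiel--Ros argument in the form of
a comparison with a product measure. In Section \ref{section bounds} we deduce two
volume bounds from it, and in Section \ref{section count} we count the centers.

\subsection{The anisotropic normal map}\label{section normal map}
In this subsection and the next, $F$ is a smooth elliptic integrand, and $\Om$ is a
bounded open set with smooth boundary such that $H^F_\Om>0$ and $H^{F,0}_\Om=n$. The
last condition means that $\F(\Om)=(n+1)|\Om|$. We write $K=K_F$, $\nu=\nu_\Om$,
$H=H^F_\Om$ and $\e=\e_F(\Om)$. For $t>0$, let
\[
A_t=\{x\in\R^{n+1}:x+tK\subset\Om\}
\]
be the set of centers of the inscribed Wulff shapes of radius $t$. These subsets of
$\Om$ decrease as $t$ grows, and
\begin{equation}\label{nested}
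A_t+aK\subset A_{t-a}\qquad\text{for }0<a<t\,.
\end{equation}
Define
\[
\zeta(y,t)=y-t\,\nabla F(\nu(y))\,,\qquad
Z=\big\{(y,t)\in\pa\Om\times(0,\infty):\zeta(y,t)\in A_t\big\}\,.
\]
The condition $x\in A_t$ says that $(z-x)/t\notin K$ for every $z\notin\Om$, which
is a closed condition on $(x,t)$. So $A_t$ is compact and $Z$ is relatively closed.

On $\pa\Om\times(0,\infty)$ we consider the product measure
\[
d\mu=F(\nu(y))\,(1-t)_+^n\,d\Hn(y)\,dt\,.
\]
Its total mass is $\F(\Om)/(n+1)=|\Om|$. For every Borel set $\Gamma\subset\pa\Om$
and every $s\in(0,1)$,
\begin{equation}\label{product}
\mu\big(\Gamma\times[1-s,\infty)\big)=s^{n+1}\,\mu\big(\Gamma\times(0,\infty)\big)\,.
\end{equation}

\begin{lemma}\label{lemma MR}
{\rm(i)} If $x\in\Om$ and $t=\max\{r>0:x\in A_r\}$, then $x=\zeta(y,t)$ for some
$y\in\pa\Om$. In particular $(y,t)\in Z$, and $\zeta(Z)=\Om$.

{\rm(ii)} For every Borel set $S\subset Z$,
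\begin{equation}\label{comparison}
|\zeta(S)|\le\mu(S)+\e\,|\Om|\,.
\end{equation}
\end{lemma}

\begin{proof}
(i) Since $t$ is maximal, the boundary of $x+tK\subset\Om$ meets $\pa\Om$ at some
point $y$. The two outer normals agree at $y$, so $y=x+t\,\nabla F(\nu(y))$.

(ii) Fix $(y,t)\in Z$, and regard $Q=\nabla^2F(\nu(y))$ and $B=\nabla\nu(y)$ as
symmetric operators on $\nu(y)^\perp$. The Wulff shape $\zeta(y,t)+tK$ lies in $\Om$
and touches $\pa\Om$ at $y$. Comparing second fundamental forms gives
$B\le(tQ)^{-1}$. Therefore $\Id-tQB$, which is conjugate to
$\Id-tQ^{1/2}BQ^{1/2}$, has non-negative eigenvalues. Their sum is $n-tH(y)$.

The differential of $\zeta$ acts on $\nu(y)^\perp$ as $\Id-tQB$, and
$\pa_t\zeta\cdot\nu=-F(\nu)$. By the arithmetic--geometric mean inequality, the
Jacobian of $\zeta$ at $(y,t)$ satisfies
\[
F(\nu)\,\det(\Id-tQB)\le F(\nu)\,\Big(1-\frac{tH}n\Big)_+^n\,.
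\]
The area formula now gives
\begin{equation}\label{area}
|\zeta(S)|\le\int_SF(\nu)\,\Big(1-\frac{tH}n\Big)_+^n\,d\Hn\,dt\,.
\end{equation}
For fixed $y$, the function $t\mapsto(1-tH/n)_+^n-(1-t)_+^n$ does not change sign on
$(0,\infty)$, and its integral is $(n/H-1)/(n+1)$. So the right-hand side of
\eqref{area} exceeds $\mu(S)$ by at most
\[
\frac1{n+1}\int_{\pa\Om}\Big(\frac nH-1\Big)_+F(\nu)\,d\Hn=\e\,|\Om|\,.\qedhere
\]
\end{proof}

\subsection{Two volume bounds}\label{section bounds}
The next proposition says that, when $\e$ is small, the centers of the inscribed
Wulff shapes of radius almost one occupy little volume, while the unit Wulff shapes
around them cover most of $\Om$.

\begin{proposition}\label{prop bounds}
For every $s\in(0,1)$,
\begin{align}
|A_{1-s}|&\le(s^{n+1}+\e)\,|\Om|\,,\label{packing}\\
|\Om\setminus(A_{1-s}+K)|&\le\frac{2\,\e}{s^{n+1}}\,|\Om|\,.\label{covering}
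\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma MR}(i), $A_{1-s}\subset\zeta(Z\cap\{t\ge1-s\})$. Thus
\eqref{packing} follows from \eqref{comparison} and \eqref{product}.

To prove \eqref{covering}, let $\Gamma$ be the set of those $y\in\pa\Om$ for which
there is no $t\ge1-s$ with $(y,t)\in Z$. It is a Borel set, because its complement
is the projection of the compact set $Z\cap\{t\ge1-s\}$. Since $Z$ does not meet
$\Gamma\times[1-s,\infty)$, \eqref{comparison} gives
\[
|\Om|=|\zeta(Z)|\le|\Om|-\mu\big(\Gamma\times[1-s,\infty)\big)+\e\,|\Om|\,.
\]
By \eqref{product}, this means that
\begin{equation}\label{short rays}
\mu\big(\Gamma\times(0,\infty)\big)\le\frac{\e}{s^{n+1}}\,|\Om|\,.
\end{equation}
Now take $x\in\Om\setminus(A_{1-s}+K)$, and write $x=\zeta(y,t)$ with $(y,t)\in Z$.
As $x\in A_t\setminus A_{1-s}$, we have $t<1-s$. We claim that $y\in\Gamma$.
Otherwise $(y,r)\in Z$ for some $r\ge1-s$. The Wulff shapes
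$\zeta(y,r)+rK=y+r\,(K-\nabla F(\nu(y)))$ increase with $r$, since $K$ is open and
convex and $\nabla F(\nu(y))\in\pa K$. Hence $\zeta(y,1-s)\in A_{1-s}$, and
\[
x=\zeta(y,1-s)+(1-s-t)\,\nabla F(\nu(y))\in A_{1-s}+K\,,
\]
a contradiction. So $\Om\setminus(A_{1-s}+K)$ is contained in the image under
$\zeta$ of $Z\cap(\Gamma\times(0,\infty))$, and \eqref{covering} follows from
\eqref{comparison} and \eqref{short rays}.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}\label{section count}
\emph{Step one}: We define the limit set of centers. Write $K=K_F$, $K_h=K_{F_h}$
and $A^h_t=\{x:x+tK_h\subset\Om_h\}$. By \eqref{eps delta},
$\e_h=\e_{F_h}(\Om_h)\to0$. Choose $s_h\in(0,1)$ with $s_h\to0$ and
$\e_h/s_h^{n+1}\to0$, and set $X_h=A^h_{1-s_h}$. By \eqref{covering},
\begin{equation}\label{covered}
\frac{|\Om_h\setminus(X_h+K_h)|}{|\Om_h|}\to0\,.
\end{equation}
In particular $X_h$ is non-empty for large $h$. After translations, all the sets
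$\Om_h$ lie in a fixed ball. Along a subsequence, then, $|\Om_h|\to V<\infty$ and
$X_h$ converges in the Hausdorff distance to a non-empty compact set $X$.

\medskip

\noindent\emph{Step two}: We count the points of $X$. Let $0<a<b<1$. By
\eqref{inclusions} and \eqref{nested}, for large $h$,
\[
X+aK\subset X_h+bK_h\subset A^h_{1-s_h-b}\,.
\]
So \eqref{packing} gives $|X+aK|\le((s_h+b)^{n+1}+\e_h)\,|\Om_h|$. Letting
$h\to\infty$ and then $b\to a$, we obtain
\[
|X+aK|\le a^{n+1}\,V\,.
\]
If $x_1,\dots,x_k$ are distinct points of $X$, then the sets $x_j+aK$ are disjoint
for small $a$, and therefore $k\,|K|\le V$. Hence $X$ is finite, and $J=\#X$
satisfies
\begin{equation}\label{count}
J\,|K|\le V\,.
\end{equation}

\medskip

\noindent\emph{Step three}: We show that $\Om=X+K$ has the required properties. Let
$b>1$. By \eqref{inclusions}, $X_h+K_h\subset X+bK$ for large $h$. So, by
\eqref{covered},
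\[
\limsup_{h\to\infty}|\Om_h\setminus\Om|\le|(X+bK)\setminus(X+K)|
\le J\,(b^{n+1}-1)\,|K|\,.
\]
Letting $b\to1$ we find $|\Om_h\setminus\Om|\to0$. Together with \eqref{count}, this
gives
\[
V\le|\Om|\le J\,|K|\le V\,.
\]
Thus $|\Om|=J\,|K|=V$. The sets $x+K$, $x\in X$, therefore have pairwise
intersections of measure zero, and since they are open, they are disjoint. Moreover,
\begin{gather*}
|\Om_h\Delta\Om|=2\,|\Om_h\setminus\Om|+|\Om|-|\Om_h|\to0\,,\\
\F_h(\Om_h)=(n+1)\,|\Om_h|\to(n+1)\,J\,|K|=J\,\F(K)\,,
\end{gather*}
which is \eqref{conclusion}. Finally $\F_h(K_h)=(n+1)|K_h|\to\F(K)$, so the energy
bound gives $J\le L+\sigma$, that is, $J\le L$. \qed

\begin{remark}
As in \cite{JN,S}, mean convexity can be traded for integrability. Let
$w=(1-H/n)_+$, with no assumption on the sign of $H$, so that
$(1-tH/n)_+\le(1-t)_++tw$. If $\F(\Om)\le(L+\sigma)\F(K)$, then on $Z$ we have
$t^{n+1}\le|\Om|/|K|\le L+1$. Hence \eqref{area} implies \eqref{comparison} with
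\[
\e=\frac{C(n,L)}{\F(\Om)}\int_{\pa\Om}(w+w^n)\,F(\nu)\,d\Hn\,,
\]
and the rest of the proof only needs this quantity to tend to zero. Consequently,
in Theorem \ref{thm main} the constant $\kappa$ may be any real number, and for
$n\le2$ the lower bound on the curvature may be omitted.
\end{remark}

\section{Proof of Theorem \ref{thm quant}}
We use the notation of Section \ref{section normal map} and set $s=\rho^2$. The
letter $C$ denotes constants that depend only on $n$.

\medskip

\noindent\emph{Step one}: We choose the centers. Suppose that
$x_1,\dots,x_J\in A_{1-s}$ and that the sets $x_j+\rho K$ are pairwise disjoint. By
\eqref{nested} these sets lie in $A_{1-s-\rho}$, so \eqref{packing} gives
\begin{equation}\label{count quant}
J\,|K|\le\frac{(\rho+\rho^2)^{n+1}+\rho^{2n+3}}{\rho^{n+1}}\,|\Om|
\le(1+C\rho)\,|\Om|\,.
\end{equation}
Fix such a family with $J$ as large as possible. For each $x\in A_{1-s}$, the set
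$x+\rho K$ then meets some $x_j+\rho K$. Therefore
\begin{equation}\label{net}
A_{1-s}+K\subset\bigcup_{j=1}^J(x_j+K')\,,\qquad
\text{where }K'=K+\rho\,(K-K)\supset K\,.
\end{equation}

\medskip

\noindent\emph{Step two}: We estimate the error. By a classical theorem of Minkowski
\cite[\S34]{BF}, a bounded open convex set $K\subset\R^{n+1}$ with centroid $p$
satisfies $-(K-p)\subset(n+1)(K-p)$. So $K'$ lies in a translate of
$(1+(n+2)\rho)K$, and $|K'\setminus K|\le C\rho\,|K|$. Let
$U=\bigcup_j(x_j+K)$. By \eqref{covering}, \eqref{net} and \eqref{count quant},
\[
|\Om\setminus U|\le2\rho\,|\Om|+J\,|K'\setminus K|\le C\rho\,|\Om|\,.
\]
The function $f=\sum_j1_{x_j+K}$ satisfies $(1_\Om-f)_+=1_{\Om\setminus U}$. Using
\eqref{count quant} once more, we conclude that
\[
\int_{\R^{n+1}}|f-1_\Om|=J\,|K|-|\Om|+2\,|\Om\setminus U|\le C\rho\,|\Om|\,.
\]
This proves the theorem. \qed

\end{document}
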